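\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ou}{\overline{u}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\ol}{\overline{\lambda}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[On the limit of $s$-harmonic functions on cones]
{On the limit of $s$-harmonic functions on cones:\\ a proof by mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, cones, mean value formula, Martin kernel}
\subjclass[2020]{35R11 (31B05, 35B40)}

\begin{abstract}
Terracini, Tortone and Vita determined the limit, as $s\nearrow1$, of the
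positive homogeneous $s$-harmonic function of a cone. The limit is harmonic in
wide cones, whereas in narrow cones it has degree two and constant Laplacian.
We give a short proof of their theorem, based on the mean value formula of
M.~Riesz. One expansion of this formula yields the a priori bound, the
compactness, the normalization of the limit and the limit equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq2$ and a nonempty open set $\omega\subseteq S^{n-1}$, possibly
disconnected, and let $C=\{rx: r>0,\ x\in\omega\}$. For $s\in(0,1)$ we are
concerned with the problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^su_s=0,\quad u_s>0&\text{in } C,\\
u_s=0&\text{in }\R^n\setminus C,
\end{cases}
\end{equation}
where
\[
(-\Delta)^su(x)=C(n,s)\,\mathrm{P.V.}\!\int_{\R^n}
\frac{u(x)-u(y)}{|x-y|^{n+2s}}\dd y,
\qquad
C(n,s)=\frac{2^{2s}s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.
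\]
We denote by $u_s$ the solution constructed by Ba\~nuelos and Bogdan \cite{BB},
normalized by $\|u_s\|_{L^\infty(S^{n-1})}=1$. It is homogeneous of some degree
$\gamma_s=\gamma_s(C)\in[0,2s)$, the \emph{characteristic exponent}. We measure
the gap between $\gamma_s$ and $2s$ by
\[
\mu_s:=\frac{C(n,s)}{2s-\gamma_s}.
\]

The limit $s\nearrow1$ is described by two local quantities. Let
$H^1_0(\omega)$ be the closure of $C_c^\infty(\omega)$ in $H^1(S^{n-1})$, and
let $\lambda_1(\omega)$ be the first Dirichlet eigenvalue of
$-\Delta_{S^{n-1}}$ on $\omega$. The classical exponent $\gamma(C)\ge0$ is
defined by $\gamma(C)(\gamma(C)+n-2)=\lambda_1(\omega)$. When
$\gamma(C)\geq2$, that is $\lambda_1(\omega)\geq 2n$, we also set
\[
\mu_0(C):=\inf_{v\in H^1_0(\omega)\setminus\{0\}}
\frac{\int_{\omega}\big(|\nabla_{S^{n-1}}v|^2-2nv^2\big)\dd\sigma}
{\big(\int_{\omega}|v|\dd\sigma\big)^2},
\]
which is zero if $\gamma(C)=2$.

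Terracini, Tortone and Vita \cite{TTV} studied this limit under two conventions
on the boundary condition, which they adopt for every open cone:
\begin{itemize}
\item[(A)] $u_s$ is continuous in $\R^n$ (for us, $s$ close to $1$ is enough);
\item[(B)] the functions of $H^1(S^{n-1})$ that vanish a.e.\ outside $\omega$
belong to $H^1_0(\omega)$.
\end{itemize}
The first is stated in their introduction. The second is used tacitly in their
Section~4, where the two spaces are interchanged. Both hold for Lipschitz
cones. We need only one of the two, whichever is available. If both are dropped
the conclusion is false, as Remark \ref{rem:example} shows. Their main theorem
then reads as follows.

\begin{Theorem}[\cite{TTV}]\label{main}
Let $C$ be an open cone with vertex at the origin, for which {\rm(A)} or
{\rm(B)} holds. Then the following limits exist and are finite:
\[
\og(C):=\lim_{s\to1^-}\gamma_s=\min\{\gamma(C),2\},\qquad
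\mu(C):=\lim_{s\to1^-}\mu_s=
\begin{cases}
0&\text{if }\gamma(C)\leq2,\\
\mu_0(C)&\text{if }\gamma(C)\geq2.
\end{cases}
\]
Moreover, every sequence $s\nearrow1$ has a subsequence along which:
\begin{itemize}
\item[1.] $u_s\to\ou$ in $L^2_{\mathrm{loc}}(\R^n)$, with
$\ou\in H^1_{\mathrm{loc}}(\R^n)\cap L^\infty(S^{n-1})$;
\item[2.] $u_s\to\ou$ uniformly on compact subsets of $C$, the function $\ou$
is $\og(C)$-homogeneous, and $\|\ou\|_{L^\infty(S^{n-1})}=1$;
\item[3.] $-\Delta\ou=\mu(C)\int_{S^{n-1}}\ou\dd\sigma$ in $C$, and $\ou=0$ in
$\R^n\setminus C$.
\end{itemize}
\end{Theorem}

The only earlier proof we know is that of \cite{TTV}; see also the account in
\cite{V}. Its main difficulty is the boundedness of $\mu_s$. This is obtained
from a subsolution on narrow circular cones, which is verified with the help of
the Cauchy--Kovalevskaya theorem and compared with $u_s$ through the sharp
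boundary estimates of \cite{M}. Compactness then comes from the H\"older
estimates of \cite{CS}, from uniform $H^s$ bounds, and from \cite{BBM}.

We use none of these tools, and no result of \cite{TTV}. Riesz's formula
expresses $u_s(x)$ as a mixture of its averages over the balls $B_\tau(x)$,
$\tau>1$, with respect to a probability measure $\nu_s$. As $s\nearrow1$ this
measure concentrates at $\tau=1$, but its moment of order $\gamma_s$ is about
$1+\frac12|B_1|\mu_s$. So $u_s$ asymptotically satisfies the classical mean
value formula plus a constant proportional to $\mu_s$. That constant is bounded
because $u_s$ is, and the family is compact because averages over balls are
Lipschitz.

Several ingredients come from elsewhere. The convergence of Riesz's mean to the
spherical mean is well known for a fixed function, see \cite[Section 15]{G}.
The blow-up of a radial integral as $\gamma_s$ approaches $2s$ already appears
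in \cite[Section 5]{BB}, and it drives both \cite{BSS} and \cite{TTV}. From
\cite{TTV} we keep the final test against the first eigenfunction, and the idea
of comparing solutions of two different orders. Here that comparison is needed
only when (B) fails.

Section \ref{sec:mean} contains the expansion of the mean value formula.
Section \ref{sec:asym} derives from it the asymptotic properties of $u_s$ and
$\gamma_s$. In Section \ref{sec:limit} we identify the limits and complete the
proof of Theorem \ref{main}.

\section{Mean values of homogeneous $s$-harmonic functions}\label{sec:mean}

Throughout, $s\in(1/2,1)$, and $o(1)$ refers to $s\to1$. We write $M_rv(x)$ and
$A_rv(x)$ for the averages of $v$ over $\partial B_r(x)$ and $B_r(x)$.

We first state the two known facts on which the proof rests. Let $X$ be the
isotropic $2s$-stable process and $T_D$ its exit time from an open set $D$, so
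that the law of $X_{T_D}$ is the $s$-harmonic measure of $D$. The first fact is
the definition of $u_s$. By \cite[Theorem 3.2]{BB} (see also
\cite[Section 2]{BKLP}), up to a factor there is exactly one nontrivial
$u_s\geq0$ that vanishes outside $C$ and satisfies
\begin{equation}\label{harm}
u_s(x)=\E_x\,u_s(X_{T_D})\qquad
\text{for every bounded open $D\subset C$ and $x\in D$.}
\end{equation}
It is locally bounded, homogeneous of degree $\gamma_s\in[0,2s)$ and smooth in
$C$, and it solves \eqref{P} pointwise. With our normalization,
\begin{equation}\label{growth}
0\leq u_s(x)\leq\max\{1,|x|^2\}.
\end{equation}
The second fact is Riesz's formula for the $s$-harmonic measure of a ball
\cite{R,BGR}. In polar coordinates it says that, for $v\geq0$,
\[
\E_x\,v(X_{T_{B_r(x)}})=\int_1^\infty M_{r\tau}v(x)\dd\nu_s(\tau),
\qquad
\mathrm{d}\nu_s(\tau)=\frac{2\sin\pi s}{\pi}\,
\frac{\mathrm{d}\tau}{\tau(\tau^2-1)^s}.
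\]

Let $x\in C$, $B=B_r(x)$ and $D=B\cap C$. Either $T_D=T_B$, or $X_{T_D}$ lies
in $B\setminus C$, where $u_s=0$. Thus $u_s(X_{T_D})\leq u_s(X_{T_B})$, and
\eqref{harm} gives $u_s(x)\leq\int M_{r\tau}u_s(x)\dd\nu_s(\tau)$, with
equality if $B\subset C$. For $x\notin C$ this inequality is trivial.
Integrating it against $nr^{n-1}\dd r$ over $(0,1)$, we get
\begin{equation}\label{riesz}
u_s(x)\leq\int_1^\infty A_\tau u_s(x)\dd\nu_s(\tau)
\quad\text{for all }x\in\R^n,\text{ with equality if }B_1(x)\subset C.
\end{equation}

The quantity $\mu_s$ enters through a moment of $\nu_s$.

\begin{Lemma}\label{moments}
The measure $\nu_s$ has mass one and $\int(\tau-1)\dd\nu_s=o(1)$. The number
$\kappa_s:=\int(\tau^{\gamma_s}-1)\dd\nu_s\geq0$ satisfies
\begin{equation}\label{kappa}
1+\kappa_s=\big(1+\tfrac12|B_1|\,\mu_s\big)(1+o(1)).
\end{equation}
\end{Lemma}

\begin{proof}
For $\beta<2s$, the substitution $z=\tau^{-2}$ gives a Beta integral:
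\[
\int_1^\infty\tau^\beta\dd\nu_s
=\frac{\sin\pi s}{\pi}\int_0^1z^{s-\beta/2-1}(1-z)^{-s}\dd z
=\frac{2-\beta}{2s-\beta}\cdot
\frac{\Gamma(1+s-\beta/2)}{\Gamma(s)\,\Gamma(2-\beta/2)}.
\]
This equals $1$ for $\beta=0$. The last quotient tends to $1$ uniformly in
$\beta\in[0,2]$, so the moment of order $\beta=1$ tends to $1$. For
$\beta=\gamma_s$ we obtain \eqref{kappa}, because
\[
\frac{2-\gamma_s}{2s-\gamma_s}=1+\frac{2(1-s)}{C(n,s)}\,\mu_s
\qquad\text{and}\qquad
\frac{C(n,s)}{1-s}\to\frac{4\,\Gamma(\frac n2+1)}{\pi^{n/2}}=\frac4{|B_1|}.
\qedhere
\]
\end{proof}

Set $U_s:=A_1u_s$. Since
$|B_1(x)\setminus B_1(x')|\leq c_n|x-x'|$, the bound \eqref{growth} shows that
on each ball $B_R$ the functions $U_s$ are uniformly bounded and have a
Lipschitz constant $L_R$ independent of $s$. The next expansion is the key
step.

\begin{Lemma}\label{key}
There are functions $e_s$, tending to $0$ locally uniformly in $\R^n$, such
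that
\begin{equation}\label{expansion}
u_s(x)\leq U_s(x)+\kappa_sU_s(0)+e_s(x)\qquad\text{for all }x\in\R^n,
\end{equation}
with equality if $B_1(x)\subset C$.
\end{Lemma}

\begin{proof}
Let $|x|<R$. By homogeneity,
\[
A_\tau u_s(x)=\tau^{\gamma_s}U_s(x/\tau)=\tau^{\gamma_s}U_s(0)+f(\tau),
\qquad
f(\tau):=\tau^{\gamma_s}\big(U_s(x/\tau)-U_s(0)\big).
\]
Hence the right-hand side of \eqref{riesz} equals that of \eqref{expansion},
with $e_s(x)=\int(f(\tau)-f(1))\dd\nu_s$. As $\gamma_s<2$, for a.e.\ $\tau>1$
we have
\[
|f'(\tau)|\leq(\gamma_s+1)RL_R\,\tau^{\gamma_s-2}\leq3RL_R.
\]
Therefore $|e_s(x)|\leq3RL_R\int(\tau-1)\dd\nu_s=o(1)$.
\end{proof}

\section{Compactness, characteristic exponent and boundary values}
\label{sec:asym}

\subsection{Compactness}
We now pass to the limit in \eqref{expansion}. Neither (A) nor (B) is involved.

\begin{Proposition}\label{compact}
Let $C$ be any open cone. Every sequence $s\nearrow1$ has a subsequence along
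which $\gamma_s\to\og\in[0,2]$, $\mu_s\to\mu\in[0,\infty)$, and conclusions
{\rm1--3} of Theorem \ref{main} hold with $\og,\mu$ in place of
$\og(C),\mu(C)$. In particular, $\limsup_{s\to1}\mu_s<\infty$.
\end{Proposition}

\begin{proof}
\emph{Step 1: convergence.}
Let $b_s:=\kappa_sU_s(0)\geq0$. At a fixed point $x$ with $B_1(x)\subset C$,
Lemma \ref{key} gives $b_s\leq u_s(x)-e_s(x)$, so $b_s$ stays bounded. By the
Arzel\`a--Ascoli theorem, along a subsequence
\[
\gamma_s\to\og,\qquad b_s\to b,\qquad
U_s\to U\ \text{ locally uniformly in }\R^n.
\]
By Lemma \ref{key} again, $u_s$ converges locally uniformly on
$\{x:B_1(x)\subset C\}$. This set contains a dilate of any compact subset of
$C$. By homogeneity, $u_s$ converges locally uniformly in $C$ to a continuous
$\og$-homogeneous function $\ou\geq0$, which we extend by zero. By
\eqref{growth} and dominated convergence, $u_s\to\ou$ in
$L^2_{\mathrm{loc}}(\R^n)$, and so $U=A_1\ou$.

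If $\og<2$, then $\mu_s\to0$ since $C(n,s)\to0$, and $\kappa_s\to0$ by
\eqref{kappa}. Thus
\begin{equation}\label{alt}
b=0\quad\text{or}\quad\og=2.
\end{equation}
We pass to the limit in \eqref{expansion} at the point $x/r$ and multiply by
$r^{\og}$. In view of \eqref{alt}, for all $x\in\R^n$ and $r>0$ we obtain
\begin{equation}\label{mvp}
\ou(x)\leq A_r\ou(x)+br^2,\qquad\text{with equality if }B_r(x)\subset C.
\end{equation}

\emph{Step 2: normalization.}
Let $N:=\sup_{S^{n-1}}\ou\leq1$. This is also the essential supremum, since
$\ou$ is continuous on $\omega$ and zero elsewhere. Taking the supremum of
\eqref{expansion} over $|x|=R$ and letting $s\to1$, we find
\[
R^{\og}\leq\max_{|x|=R}U+b\leq N(R+1)^{\og}+b .
\]
Dividing by $R^{\og}$ and letting $R\to\infty$ gives $N=1$, by \eqref{alt}. In
particular $m:=\int_{S^{n-1}}\ou\dd\sigma>0$, and
$U(0)=m/((n+\og)|B_1|)>0$. Hence $\kappa_s\to b/U(0)$. By \eqref{kappa} and
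\eqref{alt}, $\mu_s$ tends to the finite limit
\[
\mu=\frac{2b}{|B_1|\,U(0)}=\frac{2(n+2)\,b}{m}.
\]

\emph{Step 3: the equation and the $H^1$ regularity.}
The polynomial $q(x)=\frac{\mu m}{2n}|x|^2$ satisfies $A_rq=q+br^2$. So
\eqref{mvp} says that $w:=\ou+q\geq0$ satisfies $w\leq A_rw$ on all balls, with
equality on those contained in $C$. By the converse of the mean value theorem,
$w$ is harmonic in $C$, that is, $-\Delta\ou=\mu m$ in $C$.

The mollifications $w_\varepsilon$ inherit the inequality, so they are
subharmonic in $\R^n$. Testing $\Delta w_\varepsilon\geq0$ with
$\eta^2w_\varepsilon$, where $\eta\in C_c^\infty(\R^n)$, gives
\[
\int_{\R^n}\eta^2|\nabla w_\varepsilon|^2\dd x
\leq4\int_{\R^n}w_\varepsilon^2|\nabla\eta|^2\dd x .
\]
Since $w$ is locally bounded, $w$ and $\ou$ belong to
$H^1_{\mathrm{loc}}(\R^n)$.
\end{proof}

Put $\ol:=\og(\og+n-2)$. By homogeneity, the restriction of $\ou$ to the sphere
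belongs to $H^1(S^{n-1})$ and solves
\begin{equation}\label{sphere}
-\Delta_{S^{n-1}}\ou=\ol\,\ou+\mu m\qquad\text{in }\omega .
\end{equation}
In integrals over $\omega$, the symbol $\nabla$ will stand for
$\nabla_{S^{n-1}}$.

\subsection{An upper bound for the exponent}
If $\omega$ is disconnected, $\ou$ may vanish on some components. The next
lemma ensures that it does not select a wrong one.

\begin{Lemma}\label{upper}
In Proposition \ref{compact} we have $\og\leq\gamma(C)$.
\end{Lemma}

\begin{proof}
Let $\omega'$ be a nonempty connected open set with closure in $\omega$, and
mark by a prime the objects attached to it. We first recall why
$\gamma_s\leq\gamma_s'$ (cf.\ \cite{BB,BSS}). Otherwise, since
$\inf_{\omega'}u_s>0$, we would have $u_s'\leq u_s$ outside $D=C'\cap B_R$ for
large $R$. By \eqref{harm} the same would hold in $D$, which is impossible near
the origin.

Now apply Proposition \ref{compact} to $C'$, along a further subsequence. By
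\eqref{sphere} and $\og{}'\geq\og$, the limit $v\geq0$ satisfies
$-\Delta_{S^{n-1}}v\geq\ol v$ in $\omega'$. It is nontrivial, hence positive in
$\omega'$ by the strong maximum principle. For $\phi\in C_c^\infty(\omega')$
we get
\[
\ol\int_{\omega'}\phi^2\dd\sigma
\leq\int_{\omega'}\nabla v\cdot\nabla\Big(\frac{\phi^2}{v}\Big)\dd\sigma
\leq\int_{\omega'}|\nabla\phi|^2\dd\sigma .
\]
Every element of $C_c^\infty(\omega)$ is a finite sum of such functions $\phi$
with disjoint supports. Hence $\ol\leq\lambda_1(\omega)$.
\end{proof}

\subsection{Boundary values of the limit}
This is the only place where (A) or (B) is used.

\begin{Lemma}\label{boundary}
If {\rm(A)} or {\rm(B)} holds, then $\ou\in H^1_0(\omega)$.
\end{Lemma}

\begin{proof}
Under (B) there is nothing to prove. Assume (A), and fix $t<1$ such that $u_s$
is continuous for all $s\in[t,1)$. It is enough to show that, for $s$ close to
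$1$,
\begin{equation}\label{barrier}
u_s\leq c\,u_t\quad\text{in }B_1,\qquad\text{with $c$ independent of $s$.}
\end{equation}
Indeed, then $\ou\leq cu_t$ on $S^{n-1}$. So the functions
$(\ou-\varepsilon)^+$ have compact support in $\omega$, and they converge to
$\ou$ in $H^1(S^{n-1})$.

Fix $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_1$, and
let $g:=u_s\mathbf 1_{B_4}-16(1-\eta)$. By \eqref{growth}, $g\leq0$ outside
$C\cap\operatorname{supp}\eta$. For $x\in C\cap B_2$,
\[
(-\Delta)^sg(x)=C(n,s)\int_{|y|\geq4}\frac{u_s(y)\dd y}{|x-y|^{n+2s}}
+16(-\Delta)^s\eta(x)\leq c_1 .
\]
Here the first term is at most $2^{n+2}|S^{n-1}|\mu_s$, which is bounded by
Proposition \ref{compact}. The second is at most a constant times
$\int(1+|\xi|^2)|\widehat\eta|\dd\xi$.

Given $\varepsilon>0$, choose a smooth convex function $\Phi$ with
$0\leq\Phi'\leq1$, $\Phi=0$ on $(-\infty,\varepsilon]$ and
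$\Phi(z)\geq z-2\varepsilon$. Since $u_s$ is continuous,
$\varphi:=\Phi(g)$ belongs to $C_c^\infty(C\cap B_2)$. As in \cite{CC}, the
convexity inequality $\varphi(x)-\varphi(y)\leq\Phi'(g(x))(g(x)-g(y))$ gives
$(-\Delta)^s\varphi\leq c_1$ in $C\cap B_2$. At all other points $\varphi$
takes its minimum value $0$, so $(-\Delta)^s\varphi\leq0$ there.

Let $I_\alpha=c_{n,\alpha}|x|^{\alpha-n}>0$ be the Riesz kernel, whose symbol
is $|\xi|^{-\alpha}$, and take $\alpha=2(s-t)$. Since
$\alpha\to2-2t\in(0,n)$,
\[
(-\Delta)^t\varphi=I_\alpha*(-\Delta)^s\varphi
\leq c_1\,I_\alpha*\mathbf 1_{B_2}\leq c_2\qquad\text{in }\R^n,
\]
with $c_2$ independent of $s$ and $\varepsilon$. Finally, let
$\Lambda:=\max_C\varphi/u_t$, attained at some $x_0\in C\cap B_2$. The function
$\Lambda u_t-\varphi$ is nonnegative, vanishes at $x_0$, and equals
$\Lambda u_t$ outside $B_2$. Therefore
\[
c_2\geq(-\Delta)^t(\varphi-\Lambda u_t)(x_0)
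\geq\Lambda\,C(n,t)\int_{|y|\geq2}\frac{u_t(y)}{(2|y|)^{n+2t}}\dd y ,
\]
and $\Lambda\leq c$ independently of $s$ and $\varepsilon$. In $B_1$ we thus
have $u_s-2\varepsilon\leq\varphi\leq cu_t$. Letting $\varepsilon\to0$ proves
\eqref{barrier}.
\end{proof}

\section{Identification of the limit as $s\nearrow1$}\label{sec:limit}

\subsection{Proof of Theorem \ref{main}}
Take any subsequence given by Proposition \ref{compact}, and set
\[
Q(v,\phi):=\int_\omega\big(\nabla v\cdot\nabla\phi-\ol\,v\phi\big)\dd\sigma .
\]
By Lemma \ref{boundary} and \eqref{sphere}, we have $\ou\in H^1_0(\omega)$ and
\begin{equation}\label{weak}
Q(\ou,\phi)=\mu m\int_\omega\phi\dd\sigma
\qquad\text{for all }\phi\in H^1_0(\omega).
\end{equation}
In particular $Q(\ou,\ou)=\mu m^2$.

\subsubsection{The case $\mu=0$}
Here $Q(\ou,\ou)=0$, so $\lambda_1(\omega)\leq\ol$. Together with Lemma
\ref{upper}, this gives $\gamma(C)=\og\leq2$.

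\subsubsection{The case $\mu>0$}
Here $\og=2$ by \eqref{alt}, and $\ol=2n$. Choosing in \eqref{weak} a
nonnegative first eigenfunction $\phi$, we find
\[
(\lambda_1(\omega)-2n)\int_\omega\ou\phi\dd\sigma
=\mu m\int_\omega\phi\dd\sigma>0 .
\]
So $\gamma(C)>2$, and $Q$ is a scalar product on $H^1_0(\omega)$. By
\eqref{weak} and the Cauchy--Schwarz inequality, every $v\in H^1_0(\omega)$
satisfies
\[
\Big(\mu m\int_\omega|v|\dd\sigma\Big)^2=Q(\ou,|v|)^2\leq\mu m^2\,Q(v,v),
\]
with equality for $v=\ou$. This says exactly that $\mu=\mu_0(C)$.

\medskip
The first case occurs only if $\gamma(C)\leq2$, and the second only if
$\gamma(C)>2$. Hence $(\og,\mu)$ is determined by $C$, with the values stated
in the theorem. Every sequence $s\nearrow1$ has such a subsequence, so the
limits of $\gamma_s$ and $\mu_s$ exist. Conclusions 1--3 are those of
Proposition \ref{compact}.\qed

\begin{remark}\label{rem:example}
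One cannot drop both (A) and (B). The following example adapts to cones an
observation of Brasco, Cinti and Vita on eigenvalues \cite[Remark A.2]{BCV};
see \cite{L} for the facts on capacities.

Let $n=3$. On an arc of the open upper hemisphere $S^2_+$, take a Cantor set
$K$ whose $k$-th generation consists of $2^k$ arcs of length $e^{-k^2}$, and
let $\omega=S^2_+\setminus K$. The cone over $K$ has Hausdorff dimension
$1<3-2s$, so it is polar for every $s<1$. Hence $u_s=(x_3^+)^s\mathbf 1_C$ and
$\gamma_s=s$, as for the half-space. On the other hand, $K$ has positive
logarithmic capacity, because $\sum_k2^{-k}k^2<\infty$. The first eigenfunction
$x_3^+$ of $S^2_+$ is positive on $K$, so it does not belong to
$H^1_0(\omega)$. Therefore $\lambda_1(\omega)>2$ and
$\gamma(C)>1=\lim_{s\to1}\gamma_s$.

Nor does it help to define $\lambda_1(\omega)$ with the functions vanishing
a.e.\ outside $\omega$. For the plane slit along a half-line this would give
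$\gamma(C)=0$, whereas $\gamma_s=s-\frac12$ by \cite{BJ}. That cone satisfies
(A) but not (B), and Theorem \ref{main} gives the correct limit $\frac12$.
\end{remark}

\end{document}
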